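\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Lower-order terms for sums of linear transformations}
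\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $\cL_1$ and $\cL_2$ are irreducible and coprime linear transformations of $\ZZ^d$, then every finite non-empty $A\subset\ZZ^d$ satisfies
$$|\cL_1A+\cL_2A|\geq H|A|-O\big(|A|^{1-1/M}(\log 2|A|)^{J-1}\big),$$
where $H$ is the optimal constant, $M$ is the largest number of eigenvalues of $\cL_1^{-1}\cL_2$ with a common modulus and $J$ is the number of moduli attaining this maximum. The error term has exactly the right order whenever some power of $\cL_1^{-1}\cL_2$ has only real eigenvalues. In general, the true exponent lies between $1-2/(M+1)$ and $1-1/M$, so it is governed by $M$ rather than by the dimension. The upper bound on the error holds for sums of any number of algebraic dilates.
\end{abstract}

\section{Introduction}

Given a finite set $A\subset\CC$ and numbers $\lambda_1,\dots,\lambda_k$, the sum of dilates $\lambda_1\cdot A+\dots+\lambda_k\cdot A$ consists of all $\lambda_1a_1+\dots+\lambda_ka_k$ with $a_1,\dots,a_k\in A$. When the $\lambda_l$ are coprime integers, its minimum size is known up to an additive constant. Bukh~\cite{B} showed that the minimum is $(|\lambda_1|+\dots+|\lambda_k|)|A|-o(|A|)$, and the error was reduced to $O(1)$ by Balog and Shakan~\cite{BS} for $k=2$ and by Shakan~\cite{S} for all $k$.

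This paper asks what replaces that additive constant in higher dimensions, where the dilates become matrices. The natural hypotheses were identified by Conlon and Lim~\cite{CL}.

\begin{defn}
Matrices $\cL_1,\dots,\cL_k\in\Mat_d(\ZZ)$ are \emph{irreducible} if they do not all map some non-zero proper subspace of $\QQ^d$ into a single subspace of the same dimension. They are \emph{coprime} if $|\det\mathcal P\det\mathcal Q|\geq1$ whenever $\mathcal P,\mathcal Q\in\GL_d(\QQ)$ and every $\mathcal P\cL_l\mathcal Q$ has integer entries.
\end{defn}

Confirming the two-summand case of a corrected conjecture of Bukh, Conlon and Lim proved that each irreducible, coprime pair satisfies
\begin{equation}\label{eq:CL}
|\cL_1A+\cL_2A|\geq\big(|\det\cL_1|^{1/d}+|\det\cL_2|^{1/d}\big)^d|A|-D|A|^{1-\sigma}
\end{equation}
for some $D,\sigma>0$. Both terms have since been improved. Building on work of Krachun and Petrov~\cite{KP1,KP2}, Conlon and Lim~\cite{CL2} showed that the optimal leading coefficient is
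$$H=|\det\cL_1|\prod_{i=1}^d(1+|\alpha_i|),$$
where $\alpha_1,\dots,\alpha_d$ are the eigenvalues of $\cL_1^{-1}\cL_2$, though with an error term of $o(|A|)$. Keeping the smaller coefficient in~\eqref{eq:CL}, Yan~\cite{Y1,Y2} obtained the exponent $1-1/d$ conjectured in~\cite{CL}, for any number of summands (see also~\cite{LJM}).

There are pairs for which $1-1/d$ cannot be improved. Our main result shows that they are exceptional: even with the optimal leading coefficient, one saves a power unless all the $\alpha_i$ have the same modulus.

\begin{thm}\label{thm:main}
Suppose that $\cL_1,\cL_2\in\Mat_d(\ZZ)$ are non-zero, irreducible and coprime. Let $M$ be the largest number of the $\alpha_i$ that have a common modulus and let $J$ be the number of moduli shared by exactly $M$ of them. Then there is a constant $D$ such that, for every finite non-empty $A\subset\ZZ^d$,
$$|\cL_1A+\cL_2A|\geq H|A|-D|A|^{1-1/M}(\log2|A|)^{J-1}.$$
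If some power of $\cL_1^{-1}\cL_2$ has only real eigenvalues, then this is best possible up to the value of $D$.
\end{thm}

A typical pair has $M\leq2$, so the exponent is at most $1/2$ however large $d$ is.

We will work with sums of any number of algebraic dilates. For the rest of the paper, fix $k\geq2$ and non-zero algebraic numbers $\lambda_1=1,\lambda_2,\dots,\lambda_k$, generating a field $K$ of degree $d$ with ring of integers $\cO$. Let $\fD$ be the ideal of all $x$ such that every $\lambda_lx$ lies in $\cO$ and, as in~\cite{CL2}, put
$$S(A)=\lambda_1\cdot A+\dots+\lambda_k\cdot A,\qquad H=[\cO:\fD]\prod_{\sigma:K\to\CC}\big(|\sigma\lambda_1|+\dots+|\sigma\lambda_k|\big).$$
We study
$$\cE(n)=\max\{H|A|-|S(A)| : A\subset\CC,\ |A|\leq n\}.$$
By applying a $K$-linear map to $K$ that is injective on $A$, we may always assume that $A\subset K$.

Call two embeddings $\sigma,\sigma'$ \emph{equivalent} if $|\sigma\lambda_l|=|\sigma'\lambda_l|$ for all $l$. Let $M$ be the largest size of an equivalence class and $J$ the number of classes of that size. Let $t$ be the number of $\sigma$ for which every $\sigma\lambda_l/\lambda_l$ is a root of unity. Then $1\leq t\leq M$, with $t=M$ exactly when each $\lambda_l$ has a totally real power.

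\begin{thm}\label{thm:upper}
For all $n\geq1$, we have $\cE(n)\ll n^{1-1/M}(\log2n)^{J-1}$.
\end{thm}

\begin{thm}\label{thm:lower}
If $\lambda_1+\dots+\lambda_k\neq0$, then $\cE(n)\gg n^{1-2/(M+t)}(\log2n)^{J-1}$ for all $n\geq1$.
\end{thm}

These imply Theorem~\ref{thm:main}. Indeed, by~\cite[Section~5]{CL}, the map $\cL_1^{-1}\cL_2$ is multiplication by some $\lambda$ on $\QQ(\lambda)\cong\QQ^d$, and $|\det\cL_1|$ is the leading coefficient of the minimal polynomial of $\lambda$ over $\ZZ$, which is $[\cO:\fD]$. The one case excluded from Theorem~\ref{thm:lower} is $\lambda=-1$, where $\cE(n)=1$. By~\cite[Section~9]{CL2}, Theorem~\ref{thm:upper} also covers any number of irreducible, coprime, pre-commuting matrices. For a single dilate, we may read off the following.

\begin{cor}
Let $S(A)=A+\lambda\cdot A$, where $\lambda\neq0$ is algebraic of degree $d$, and let $n\geq2$.
\begin{enumerate}
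\item If $\lambda$ is totally real, then $\cE(n)\asymp n^{1/2}(\log n)^{d/2-1}$ when $-\lambda$ is conjugate to $\lambda$ and $\cE(n)\asymp(\log n)^{d-1}$ otherwise.
\item If $\lambda$ has $s\geq1$ pairs of non-real conjugates and no three conjugates of equal modulus, then $n^{1/3}\ll\cE(n)\ll n^{1/2}(\log n)^{d/2-1}$.
\item $\cE(n)$ is polylogarithmic if and only if the conjugates of $\lambda$ have distinct moduli.
\end{enumerate}
\end{cor}

We do not determine the order of $\cE(n)$ when $t<M$. In Section~\ref{sec:conc}, we show that, already for $\lambda=1+2i$, the sharpness of the exponent in Theorem~\ref{thm:lower} would imply that $\arctan(2)/\pi$ has irrationality exponent $2$.

The error term comes from a simple picture. Extremal sets resemble the lattice points in a product of convex bodies, one for each equivalence class. Lattice points are evenly distributed in every product of cubes of large volume, however different their side lengths, and the error is the volume of the part of the body that such boxes cannot reach. To show that nothing else is lost, we first prove, in Section~\ref{sec:cts}, a linear stability theorem for the continuous form of the problem. Section~\ref{sec:shape} finds the rough shape of a minimal counterexample. Sections~\ref{sec:count} and~\ref{sec:proof} replace this counterexample by a continuous set, using boxes whose shape varies with the distance to each face, at a cost that is smaller than the gain from stability. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

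Symmetrising along eigenspaces and recording local densities in an extra coordinate are ideas from~\cite{KP1,KP2,CL2}, and limiting densities on residue classes appear in~\cite{Y2}. Our use of minimality is modelled on Petridis's proof of Pl\"unnecke's inequality~\cite{P}. We also rely on a modelling lemma of Yan~\cite{Y2} and on a theorem of Figalli, van Hintum and Tiba~\cite{FHT}, both stated below.

\section{A stable continuous inequality}\label{sec:cts}

Let $\bA=E\times\bA_f$ be the adele ring of $K$, where $E=K\otimes\RR$ has the norm $|x|^2=\sum_\sigma|\sigma x|^2$. We write $\mu$ for Haar measure, normalised so that $K$ has covolume one in $\bA$. The equivalence classes, of sizes $d_1,\dots,d_m$, give a decomposition $E=E_1\times\dots\times E_m$ with $\dim E_j=d_j$, where $\lambda_l$ acts on $E_j$ as a similarity of some ratio $\rho_{lj}$. Put $\rho_j=\sum_l\rho_{lj}$, $\theta_{lj}=\rho_{lj}/\rho_j$ and $H_j=\rho_j^{d_j}$.

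Similarly, write $\bA_f=E_{m+1}\times\dots\times E_{m+k}$, where $E_{m+l}$ collects the finite places $v$ at which $l$ is the least index maximising $|\lambda_l|_v$. For $j=m+l$, let $H_j$ be the factor by which $\lambda_l$ scales measure on $E_j$, let $d_j=1$, and let $\theta_{lj}=1$ and $\theta_{l'j}=0$ for $l'\neq l$. To handle functions as well as sets, we append to $E_{m+1}$ a real coordinate, the \emph{height}, on which $\lambda_1$ acts as $1$ and the other $\lambda_l$ act as $0$.

We call the $E_j$ \emph{blocks}, \emph{real} if $j\leq m$ and \emph{finite} otherwise. Note that $H=\prod_jH_j$ and that the vectors $(\theta_{1j},\dots,\theta_{kj})$ are pairwise distinct. In this section, sets are bounded and $\sigma$-compact. Any non-empty $Y_1,\dots,Y_k\subset E_j$ satisfy
\begin{equation}\label{eq:BM}
\mu\Big(\sum_l\lambda_lY_l\Big)^{1/d_j}\geq H_j^{1/d_j}\sum_l\theta_{lj}\,\mu(Y_l)^{1/d_j}.
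\end{equation}
This is the Brunn--Minkowski inequality for real blocks and is trivial for finite ones.

For a set $Y$ in a product of blocks, put $\Delta(Y)=\mu(S(Y))-H\mu(Y)$, where $H$ is understood as the product of the relevant $H_j$. Given a block $E_i$, we write $Y^i$ for the projection of $Y$ to the other blocks and $Y_y\subset E_i$ for the fibre over $y\in Y^i$.

\begin{lem}\label{lem:fibre}
Let $Z=S(Y)$ and $v(y)=\mu(Y_y)$.
\begin{enumerate}
\item[(a)] If $v\leq v_0$, then $\int\min(\mu(Z_z),H_iv_0)\,dz\geq H\mu(Y)$. In particular, $\Delta(Y)\geq0$.
\item[(b)] If $Y$ lies in a fixed compact set, then $\int_{Y^i}\int_{Y^i}|v(y)-v(y')|\,dy\,dy'\ll\Delta(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By approximation from within, we may assume that $Y$ is compact. To \emph{symmetrise} in $E_j$, replace $E_j$ by $[0,\infty)$ with the measure $d(r^{d_j})$, let $\lambda_l$ act there as $H_j^{1/d_j}\theta_{lj}$, and replace each non-empty fibre by the interval $[0,r]$ of the same measure. This preserves measure and, by~\eqref{eq:BM}, does not increase $\mu(S(Y))$. Symmetrising in every block, starting with $E_i$, gives a compact down-set $\cD$. Moreover, $\mu(S(\cD))=H\mu(\cD')$, where
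$$\cD'=\Big\{\Big(\sum_l\theta_{lj}x_{lj}\Big)_j:x_1,\dots,x_k\in\cD\Big\}\supset\cD.$$
After the first symmetrisation, the fibre of the sumset over $z$ has measure at most $\min(\mu(Z_z),H_iv_0)$, so (a) follows.

Symmetrisation preserves the measure of $\{y\in Y^i:v(y)\geq u\}$ for each $u\geq0$, so in (b) we may assume that $Y=\cD$. Fix $j\neq i$. Let $\Pi$ and $\Pi'$ be corresponding slices of $\cD$ and $\cD'$ in the $(j,i)$-plane, and let $\Pi^+$ be the smallest axis-parallel rectangle containing $\Pi$. We claim that $\mu(\Pi'\setminus\Pi)\gg\mu(\Pi^+\setminus\Pi)$.

Rescale so that $\Pi^+=[0,1]^2$ and let $1-h(u)$ be the top of $\Pi$ above $1-u$. Then $h$ is non-increasing and $h(1)=0$, and we extend it by zero. Choose $l$ for which $a=\theta_{lj}$ and $b=\theta_{li}$ differ, and put $\alpha=1+(1-a)\tau$ and $\beta=1-a\tau$. Since $a\alpha+(1-a)\beta=1$, the top of $\Pi'$ above $1-u$ is at least $1-bh(\alpha u)-(1-b)h(\beta u)$. Hence, the area of $\Pi^+\setminus\Pi'$ is at most $b/\alpha+(1-b)/\beta$ times that of $\Pi^+\setminus\Pi$. This factor equals $1$ at $\tau=0$ and has derivative $a-b\neq0$ there, so it is at most $1-2c$ for suitable fixed $\tau$ and $c>0$. As $\Pi^+\setminus\Pi$ is an up-set, at most a proportion $c$ of its area lies outside $[c/2,1]^2$. On that square $\mu$ is comparable to area, and the claim follows.

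Integrating over slices gives $\int_{Y^i}(v(y^{(j)})-v(y))\,dy\ll\Delta(Y)$, where $y^{(j)}$ is $y$ with its $j$th coordinate set to zero. Given $y,y'\in Y^i$, pass from $y$ to the coordinatewise minimum $y\wedge y'$ one coordinate at a time. At the step from $w$ that lowers coordinate $j$, the function $v$ increases by at most $v(w^{(j)})-v(w)$, and $w$ has bounded density when $(y,y')$ is uniform. Thus, $\iint(v(y\wedge y')-v(y))\ll\Delta(Y)$, and (b) follows by symmetry.
\end{proof}

We next describe the cases of equality. Recall that sets of positive measure attaining equality in the Brunn--Minkowski inequality are, up to null sets, homothetic convex bodies~\cite{HM}.

\begin{lem}\label{lem:equality}
Suppose that $Y\subset\prod_jE_j$ has $\mu(Y)>0$ and $\Delta(Y)=0$. Then, up to null sets, $Y=\prod_jG_j$, where the following hold.
\begin{enumerate}
\item[(a)] If $j\leq m$, then $G_j$ is a convex body and each $\lambda_lG_j$ is a translate of $\rho_{lj}G_j$.
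\item[(b)] If $j=m+l$ and $l'\neq l$, then $\lambda_lG_j$ is invariant under translation by $\lambda_{l'}(x-x')$ for almost all $x,x'\in G_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of blocks, adding them in the order $m+1,\dots,m+k,1,\dots,m$. For $E_{m+1}$ alone, every translate $Y+\sum_{l\geq2}\lambda_lx_l$ with $x_l\in Y$ has full measure in $S(Y)$, giving (b).

Now let $E_i$ be the last block. By Lemma~\ref{lem:fibre}(b), after deleting a null set we may assume that all non-empty fibres have the same measure $v_0$. Every non-empty fibre of $Z=S(Y)$ then has measure at least $H_iv_0$. Therefore, almost every one has exactly this measure and $\Delta(Y^i)=0$. By induction, $Y^i$ is a product of the required form. For almost all $y_1,\dots,y_k\in Y^i$, writing $z=\sum_l\lambda_ly_l$, we have
\begin{equation}\label{eq:eq}
\mu\Big(\sum_l\lambda_lY_{y_l}\Big)=H_iv_0=\mu(Z_z).
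\end{equation}

Suppose first that $i=m+l$ with $l\geq2$. By~\eqref{eq:eq}, $Z_z$ agrees up to a null set with $\lambda_lY_{y_l}+\sum_{l'\neq l}\lambda_{l'}x_{l'}$ for any $x_{l'}\in Y_{y_{l'}}$. By Steinhaus's theorem, almost every fibre is therefore invariant under an open subgroup, and we identify it with a compact open set. The block $E_i$ involves finitely many places, and we let $\kappa$ be the essential diameter of the family of fibres in the Hausdorff metric coming from $\max_v|x|_v$.

Take $l'<l$ and choose $y_1,\dots,y_k$ at random. Resample the $E_{m+l'}$-coordinate of $y_l$, and adjust the same coordinate of $y_{l'}$ so that $z$ is unchanged. By (b), the new tuple is again uniformly distributed. The old and new fibres over $y_l$ thus differ by a translation by $\lambda_l^{-1}\lambda_{l'}(x-x')$, where $x$ and $x'$ are any points in the old and new fibres over $y_{l'}$. As $|\lambda_{l'}|_v<|\lambda_l|_v$ at every place of $E_i$, their distance is at most $c\kappa$ for a fixed $c<1$. Resampling one block at a time, the ultrametric inequality gives $\kappa\leq c\kappa$. So almost all fibres coincide, and they satisfy (b).

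Suppose instead that $i\leq m$. By~\eqref{eq:eq}, almost every fibre has the form $G_i+\phi(y)$, where $G_i$ is a convex body with centroid $0$ and $\lambda_lG_i=\rho_{li}G_i$. Furthermore, $\sum_l\lambda_l\phi(y_l)=\Phi(z)$ for some function $\Phi$. Fix a block $E_j$ of the base.

If $j=m+l$, average this equation over the $E_j$-coordinate of $y_l$. By (b), the right-hand side no longer depends on the $E_j$-coordinate of $y_{l'}$ for $l'\neq l$, so $\phi$ does not depend on that coordinate. If $j\leq m$, differentiate along $E_j$ in the sense of distributions to get $\partial_j\phi(y_1)\lambda_l=\lambda_l\partial_j\phi(y_l)$ for all $l\geq2$. Hence, $\partial_j\phi$ is a constant linear map $V:E_j\to E_i$ commuting with every $\lambda_l$. Then $\rho_{lj}\|V\|=\rho_{li}\|V\|$ for all $l$, which forces $V=0$. So $\phi$ is constant, as required.
\end{proof}

To make this quantitative, we use the following result~\cite[Theorem~1.4]{FHT}.

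\begin{thm}[Figalli--van Hintum--Tiba]\label{thm:FHT}
For $n\geq1$ and $0<\theta<1$, there is $c>0$ with the following property. If $U,V\subset\RR^n$ are measurable, $\mu(U)=\mu(V)>0$ and $\mu(\theta U+(1-\theta)V)\leq(1+\delta)\mu(U)$ with $\delta<c$, then $\mu(\conv(U)\setminus U)\leq c^{-1}\delta\mu(U)$.
\end{thm}

Fix a product $G=G_1\times\dots\times G_m\subset E$ of convex bodies with centroid $0$ such that $\lambda_lG_j=\rho_{lj}G_j$. Fix also a non-empty compact open set $P=P_1\times\dots\times P_k\subset\bA_f$ that is a product over the finite blocks. Constants may depend on $G$ and $P$, and $\pi_j$ is the projection to $E_j$.

\begin{lem}\label{lem:stab}
Let $\eta>0$ be sufficiently small. Suppose that
$$(1-\eta)G\times P\times[0,1]\subset Y\subset(1+\eta)G\times P\times[0,1]$$
and that $Y$ is closed under lowering the height towards $0$. Put $\Omega_j=\conv(\pi_jY)$ for $j\leq m$ and $\Omega=\Omega_1\times\dots\times\Omega_m\times P\times[0,1]$. Then $\mu(\Omega\setminus Y)\ll\Delta(Y)$. Moreover, for each $j\leq m$, there is a set $T_j$ with $(1-\eta)G_j\subset T_j\subset\Omega_j$ such that
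$$\mu(\Omega_j\setminus T_j)\ll\Delta(Y)\quad\text{and}\quad\mu(S(T_j))\leq H_j\mu(T_j)+O(\Delta(Y)).$$
\end{lem}

\begin{proof}
Write $\Delta=\Delta(Y)$ and $Z=S(Y)$. Rescale the measure on each block by a bounded factor so that $\Omega$ is a product of probability spaces. No implied constant will depend on $\eta$.

Let $v_j$ be the measure of the fibres in the block $E_j$. By Lemma~\ref{lem:fibre}(b), there is $\beta_j\in[0,1]$ with $\int_{Y^j}|1-v_j-\beta_j|\ll\Delta$. Put $\beta=\max_j\beta_j$ and $e=\eta\beta+\Delta$. The variance of $1_Y$ along a fibre is $v_j(1-v_j)$, and the variance of a function on a product space is at most the sum of its mean variances along fibres (the Efron--Stein inequality). Hence,
\begin{equation}\label{eq:ES}
\mu(\Omega\setminus Y)\ll\beta+\Delta.
\end{equation}
If $E_j$ is finite, then $v_j=1$ on a set of measure $\gg1$, so $\beta_j\ll\Delta$.

Now fix $i\leq m$. For $x\in\Omega_i$, let $\chi(x)$ be the measure of the slice of $Y$ over $x$. The layer $N=\Omega_i\setminus(1-\eta)G_i$ has measure $O(\eta)$, so applying the Efron--Stein inequality in each slice gives
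\begin{equation}\label{eq:layer}
\int_N\chi(1-\chi)\ll e.
\end{equation}
Let $T=T_i$ be a $\sigma$-compact subset of full measure in $\{\chi\geq1-\gamma\}$ that contains $(1-\eta)G_i$, where $\gamma$ is a small constant. By~\eqref{eq:layer}, $Y'=Y\cap\pi_i^{-1}(T)$ has measure $\mu(Y)-O(e)$. Its fibres have measure at most $\mu(T)$, so Lemma~\ref{lem:fibre}(a), applied to $Y'$, gives
\begin{equation}\label{eq:excess}
\int\big(\mu(Z_z)-H_i\mu(T)\big)_+\,dz\ll e.
\end{equation}

Let $G'$ be the product of the $G_j$ with $j\neq i$, and let $Z_0=(1-\gamma')S(G')\times S(P)\times[0,1/4]$. If $\gamma'$ is a small constant and $\gamma,\eta$ are small in terms of it, then two things hold. First, the sum of any $k$ slices over points of $T$, dilated by $\lambda_1,\dots,\lambda_k$, contains $Z_0$. Indeed, at height $1/4$ each slice contains all but $O(\gamma+\eta)$ of $G'\times P$, while the convolution of the indicators of the sets $\lambda_l(G'\times P)$ is bounded below on $(1-\gamma')S(G')\times S(P)$. Second, if all but the first of these slices are replaced by single points from arbitrary slices, then the sum still meets $Z_0$ in measure $\gg1$.

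Let $T^+$ be the union of $T$ with a countable dense subset of $\pi_iY$, and put $U=\lambda_2T^+$ and $V=\sum_{l\neq2}\lambda_lT$. We have shown that each point of $S(T)$ lies in $Z_z$ for all $z\in Z_0$, and that each point of $U+V$ lies in $Z_z$ for a set of $z\in Z_0$ of measure $\gg1$. Since $\mu(S(T))\geq H_i\mu(T)$, it follows from~\eqref{eq:excess} that
$$\mu(S(T))\leq\mu(U+V)\leq H_i\mu(T)+O(e).$$
Here $\mu(U)=\rho_{2i}^{d_i}\mu(T)$, and $V$ has a subset of measure $(\rho_i-\rho_{2i})^{d_i}\mu(T)$. Applying Theorem~\ref{thm:FHT} with $\theta=\theta_{2i}$ to dilates of these two sets, we get $\mu(\Omega_i\setminus T)\ll e$ (which is trivial if $e$ is not small).

Finally, on a part of $Y^i$ of measure $\gg1$, the fibres contain $\Omega_i\setminus N$. Therefore, by~\eqref{eq:layer},
$$\beta_i\ll\Delta+\int_N(1-\chi)\ll\mu(\Omega_i\setminus T)+e\ll e.$$
Thus, $\beta\ll\eta\beta+\Delta$. For $\eta$ small, this gives $\beta,e\ll\Delta$, and the lemma follows from~\eqref{eq:ES}.
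\end{proof}

\section{The shape of a minimal counterexample}\label{sec:shape}

The following is~\cite[Lemma~3.4]{Y2}, applied to the action on $\cO\cong\ZZ^d$ of a common integer multiple of the $\lambda_l$.

\begin{lem}[Yan]\label{lem:yan}
If $A\subset K$ is finite and non-empty with $|S(A)|\leq H|A|$, then there is $A'\subset\cO$ with $|A'|=|A|$ and $|S(A')|=|S(A)|$ that lies in a ball of radius $O(|A|^{1/d})$ in $E$.
\end{lem}

Put $\psi(n)=n^{1-1/M}(\log2n)^{J-1}$ and suppose that Theorem~\ref{thm:upper} is false. For each positive integer $D$, let $A\subset K$ be a smallest non-empty set with $H|A|-|S(A)|>D\psi(|A|)$. Write $B=S(A)$ and $R=|A|^{1/d}$, so that $R\to\infty$ as $D\to\infty$. By Lemma~\ref{lem:yan} and a translation, we may assume that $A\subset\cO$ has diameter $O(R)$ and centroid $O(1)$. Since $\psi$ is non-decreasing, minimality implies that
\begin{equation}\label{eq:removal}
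|B\setminus S(A')|\leq H|A\setminus A'|\quad\text{for all }A'\subset A.
\end{equation}

From now until the end of Section~\ref{sec:proof}, we embed $K$ in $\bA=E\times\bA_f$ by $a\mapsto(a/R,a)$ and write
$$\#X=R^{-d}|X\cap K|,\qquad\omega=R^{-d}\psi(R^d).$$
Then $A$ and $B$ lie in a fixed compact set, and $\#$ converges vaguely to $\mu$. To reach a contradiction, it is enough to show that, along a subsequence of $D$,
\begin{equation}\label{eq:goal}
\#B\geq H\#A-O(\omega).
\end{equation}

\begin{lem}\label{lem:shape}
There are $G$ and $P$ as in Lemma~\ref{lem:stab} such that, along a subsequence, $A\subset(1+o(1))G\times P$ and $\#((G\times P)\setminus A)=o(1)$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $A$ converges to a compact set $\Sigma$ in the Hausdorff sense, and the restrictions of $\#$ to $A$ and $B$ converge weakly to $f\,d\mu$ and $g\,d\mu$. Then $0\leq f,g\leq1$, $\int f=1$ and $\int g\leq H$. Define $f$ and $g$ everywhere as the lower limits of their averages over one suitable sequence of shrinking neighbourhoods. Then $f$ vanishes off $\Sigma$. Since $B$ contains $A+\sum_{l\geq2}\lambda_la_l$ for all $a_l\in A$, we have
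\begin{equation}\label{eq:limit}
g\Big(x+\sum_{l\geq2}\lambda_lx_l\Big)\geq f(x)\quad\text{for all }x\in\bA\text{ and }x_2,\dots,x_k\in\Sigma.
\end{equation}

Let $Y$ be a $\sigma$-compact subset of full measure in $\{(x,h):0<h\leq f(x)\}$. By~\eqref{eq:limit}, $\mu(S(Y))\leq\int g$, so $\Delta(Y)=0$ and Lemma~\ref{lem:equality} applies. Together with Steinhaus's theorem, it shows that $f$ is almost everywhere the product of $1_G$ and a locally constant function on $\bA_f$ with support $P=P_1\times\dots\times P_k$. Our choice of centroid ensures that $G$ has centroid $0$. Lemma~\ref{lem:equality} also shows that $S(P_l)=\lambda_lP_l+w$ for each $w\in\sum_{l'\neq l}\lambda_{l'}P_l$, and that the translates $f(\cdot-w)$ with $w\in\sum_{l\geq2}\lambda_l(G\times P)$ agree where their supports overlap. Their common extension to $S(G\times P)$ has integral $H$ and is at most $g$, so it equals $g$ almost everywhere.

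If $y\in\Sigma$, then, for each $l$, the support of $g$ contains $\lambda_ly+\sum_{l'\neq l}\lambda_{l'}(G\times P)$. Cancelling convex summands in the real blocks and using the formula for $S(P_l)$ in $E_{m+l}$, we find that $y\in G\times P$. As $P$ is open, this proves the first assertion.

For the second, we must show that $f$ takes only the values $0$ and $1$. We claim that $\#(A\triangle(A+u))=o(1)$ whenever $u=u_D\in K$ tends to $0$ in $\bA$. Suppose first that $u=\lambda_2(a-a')$ with $a,a'\in A$. We may assume that $w=\sum_{l\geq2}\lambda_la$ converges, to $w_0$ say. Both $A+w$ and $A+w-u$ are subsets of $B$ whose limiting density is the restriction of $g$ to $G\times P+w_0$. Each therefore differs from $B\cap(G\times P+w_0)$ by $o(1)$, proving the claim in this case. In general, put $u'=u/(C!\lambda_2)$ for a large constant integer $C$. The sets $A+iu'$ with $0\leq i\leq C$ lie in a compact set not depending on $C$, so they cannot be disjoint. Hence, $iu'\in A-A$ for some $1\leq i\leq C$, and $u$ is a bounded multiple of $\lambda_2iu'$. The claim follows.

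If $U$ is a fixed small box around $0$ in $\bA$, then the average of $\#(A\cap(A+u))$ over $u\in U\cap K$ tends to $\mu(U)^{-1}\int_U\int f(x)f(x-u)\,dx\,du$. This tends to $\int f^2$ as $U$ shrinks. By the claim and a diagonal argument, $\int f^2=\int f$, as required.
\end{proof}

\section{Counting near the boundary}\label{sec:count}

In this section, $X=X_1\times\dots\times X_m\subset E$ is \emph{star-shaped}. By this we mean that each $X_j$ is a compact subset of a fixed ball and contains the convex hull of any of its points with a fixed ball around $0$. Write $\delta_j(x)$ for the distance from $x_j$ to $E_j\setminus X_j$. The boundary of $X_j$ is a Lipschitz radial graph, so, for $h\leq r$,
\begin{equation}\label{eq:lip}
\text{a ball of radius $r$ meets $X_j\cap\{\delta_j\leq h\}$ in a set covered by $O((r/h)^{d_j-1})$ balls of radius $h$.}
\end{equation}
A \emph{box} is a product of cubes $V_j\subset E_j$, possibly of different sizes. Take a Whitney decomposition of the interior of each $X_j$ into dyadic cubes, each with side comparable to its distance from the boundary. We call the products of these cubes the \emph{cells} of $X$.

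The first lemma is a variant of classical estimates for lattices coming from number fields (see, for example,~\cite{Sk}).

\begin{lem}\label{lem:count}
Let $\gamma$ be a coset of a fixed compact open subgroup of $\bA_f$.
\begin{enumerate}
\item[(a)] Every box $V$ has $\#(V\times\gamma)\ll\mu(V)+R^{-d}$, and $\#(V\times\gamma)\sim\mu(V\times\gamma)$ as $R^d\mu(V)\to\infty$.
\item[(b)] If $X_W=\{x\in X:R^d\prod_j\delta_j(x)^{d_j}\leq W\}$, then $\mu(X_W)+\#(X_W\times\gamma)\ll_W\omega$.
\item[(c)] $\#(X\times\gamma)=\mu(X\times\gamma)+O(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $K$ with finite part in $\gamma$ form a translate of a lattice in $K$. The non-zero elements of its dual under the trace form have field norm $\gg1$. Thus, if $W=R^d\mu(V)\geq1$ and we rescale the blocks so that $V$ is a unit cube, then the non-zero vectors of the dual lattice have length $\gg W^{1/d}$. By Poisson summation, if $\phi$ is a bump function adapted to $V$, then the integrals of $\phi\otimes1_\gamma$ against $\#$ and $\mu$ differ by $O(W^{-2}\mu(V))$. Approximating $1_V$ by bump functions, and enlarging $V$ if $W<1$, gives (a).

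Each $x\in X_W$ satisfies $\delta_j(x)\ll2^{-n_j}$ for some integers $n_j\geq0$ with $\sum_jd_jn_j=d\log_2R+O_W(1)$. By~\eqref{eq:lip}, the points with given $n_1,\dots,n_m$ are covered by boxes of volume $\asymp_WR^{-d}$ and total volume $O(2^{-\sum n_j})$. Since
$$\sum_jn_j=\frac1M\sum_jd_jn_j+\sum_j\Big(1-\frac{d_j}M\Big)n_j,$$
the sum of these volumes is $O_W(R^{-d/M}(\log R)^{J-1})$. With (a), this gives (b).

For (c), take a smooth partition of unity adapted to the cells. By the same calculation, the cells with $R^d\mu(V)\asymp W\geq1$ have total volume $O(W^{1/M}\omega)$, so they contribute $O(W^{-1}\omega)$ to the error. Sum over dyadic $W$ and use (b) for the remaining cells and the boundary.
\end{proof}

We now need a regularity lemma that is adapted to the boundary. Let $P\subset\bA_f$ be compact and open. Choose a compact open $\cO$-submodule $\Gamma$ with $P+\Gamma=P$ and a positive integer $N$ with $N\lambda_l\in\cO$ for all $l$. Put $\Gamma_s=N^s\Gamma$, so that $\lambda_l\Gamma_{s+1}\subset\Gamma_s$. The \emph{density} of $Q\subset K$ in a set $U$ is $\#(Q\cap U)/\mu(U)$.

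Fix a large constant $C_0$. Given $x\in X\times P$ and a level $s$, a \emph{box at $x$} is a box $V\subset X$ in which each $V_j$, of side $r_j$ say, lies within $C_0r_j$ of $x_j$ and is of one of the following two types:
\begin{itemize}
\item \emph{fine}, meaning that $2^{-5s}\delta_j(x)\leq r_j\leq2^{-2s}\delta_j(x)$;
\item \emph{coarse}, meaning that $r_j\geq2^s\delta_j(x)$ and $V_j$ is at distance at least $r_j$ from $E_j\setminus X_j$.
\end{itemize}
We write $V[x,s']$ for the product of $V$ with the coset of $\Gamma_{s'}$ containing the finite part of $x$.

\begin{lem}\label{lem:reg}
Let $\eps>0$ be small, let $Q\subset(X\times P)\cap K$ and put $q=\#Q$. There are a level $s$ with $1/\eps\leq s\ll_\eps1$, a function $p:X\times P\to[0,2]$ with $\int p=q+O_\eps(\omega)$ and an exceptional set of measure at most $\eps q+O_\eps(\omega)$ such that the following hold for every non-exceptional $x$ and every box $V$ at $x$.
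\begin{enumerate}
\item[(a)] If every $V_j$ is fine and $s'\in\{s,s+1\}$, then the densities of $Q$ and $K$ in $V[x,s']$ are within $\eps$ of $p(x)$ and $1$, respectively.
\item[(b)] If some $V_j$ is coarse, then the density of $Q$ in $V[x,s]$ is at most $\eps$.
\end{enumerate}
The function $p$ is supported over the cells $V$ such that $R^d\mu(V)\geq1/\eps$ and $V\times P$ meets $Q$. Moreover, the same $s$ can be used for two given triples $(X,P,Q)$.
\end{lem}

\begin{proof}
Call a cell $V$ \emph{large} if $R^d\mu(V)\geq W$, where $W$ is sufficiently large in terms of $\eps$. Split $V\times P$ into \emph{pieces of level $s$} by dividing each side of $V$ into $2^s$ equal parts and $P$ into cosets of $\Gamma_s$. Let $p_s$ be the density of $Q$ in the relevant piece over each large cell, and zero elsewhere. Then $(p_s)$ is a martingale. By Lemma~\ref{lem:count}, for all levels that we consider, $p_s\leq2$, $\int p_s=q+O_\eps(\omega)$ and $\|p_s\|_2^2\leq2q$. By orthogonality, there is $s=6^i\lceil1/\eps\rceil$ with $i\ll\eps^{-4}$ such that
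$$\|p_{6s}-p_s\|_2^2\leq\eps^4q$$
for both triples. We take $p=p_s$ and declare four sets of points to be exceptional.

The first consists of the points over $X_{CW}$, for a large constant $C$, and has measure $O_\eps(\omega)$. For any other $x$, each box $V$ at $x$ meets only large cells, and the pieces of level $6s$ that it meets are smaller than $V$ by a factor $\gg2^s$ in every block. Hence, the density of $Q$ in $V[x,s']$ is within $O(2^{-s})$ of the average of $p_{6s}$ there. The assertion about $K$ follows from Lemma~\ref{lem:count}(a).

The second consists of those $x$ for which $|p_{6s}-p_s|$ has average greater than $\eps/4$ on some $V[x,s']$. The associated maximal operator is dominated by compositions of Hardy--Littlewood maximal operators on the $E_j$ and an averaging operator on $\bA_f$, so it is bounded on $L^2$. This set therefore has measure $O(\eps^2q)$.

The third consists of those $x$ for which $p_s$ differs from $p_s(x)$ by more than $\eps/4$ somewhere on some $V[x,s]$ with all sides fine. Such an $x$ lies within relative distance $O(2^{-s})$ of the boundary of a piece of level $s$ on which $p_s>\eps/4$. This set therefore has measure $O(2^{-s}q/\eps)$. Outside the first three sets, (a) holds.

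The fourth consists of those $x$ for which $p_{6s}$ has average greater than $\eps/2$ on some $V[x,s]$ with a coarse side. For a function $\phi$ on $X_j$, let $\phi^\sharp(x_j)$ be the supremum of the averages of $|\phi|$ over coarse cubes at $x_j$. Then
$$\phi^\sharp(x_j)^2\ll\sum_U\mu(U)^{-1}\int_U|\phi|^2,$$
where $U$ runs over the Whitney cubes that have side $r\gg2^s\delta_j(x)$ and lie within $O(r)$ of $x_j$. By~\eqref{eq:lip}, a given $U$ occurs for a set of $x_j$ of measure $O(2^{-s}\mu(U))$. Hence, $\|\phi^\sharp\|_2^2\ll2^{-s}\|\phi\|_2^2$. Using the maximal theorem in the other blocks, we see that the fourth set has measure $O(2^{-s}q/\eps^2)$. Outside the first and fourth sets, (b) holds.
\end{proof}

\section{Bounding $S(A)$}\label{sec:proof}

We return to the sets $A$ and $B$ of Section~\ref{sec:shape}, with $G$ and $P$ given by Lemma~\ref{lem:shape}. Fix a sufficiently small $\eta>0$. For $j\leq m$, put
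$$X_j=\bigcup_{a\in A}\conv\big(\{\pi_ja\}\cup\tfrac12G_j\big),\qquad\Omega_j=\conv(X_j).$$
When $D$ is large, $\pi_jA$ is close to $G_j$ in the Hausdorff sense. So $(1-\eta/2)G_j\subset X_j\subset(1+\eta)G_j$ and $\Omega_j=\conv(\pi_jA)$. Both $X=\prod_jX_j$ and $X^*=S(X)$ are star-shaped, and we write $\delta_j$ and $\delta_j^*$ for their depth functions. Note that
\begin{equation}\label{eq:depth}
\delta_j^*\Big(\sum_l\lambda_lx_l\Big)\geq\max_l\rho_{lj}\delta_j(x_l)\quad\text{for all }x_1,\dots,x_k\in X.
\end{equation}
Put $P^*=S(P)$ and choose $\Gamma$ to stabilise both $P$ and $P^*$. Finally, define the sets of \emph{holes}
$$Q=((X\times P)\cap K)\setminus A,\qquad Q^*=((X^*\times P^*)\cap K)\setminus B,$$
and put $q=\#Q$ and $q^*=\#Q^*$. By Lemma~\ref{lem:shape}, $q=o(1)$.

A few outlying points of $A$ could make $X^*$ much larger than $B$. The next lemma uses the minimality of $A$ to rule this out.

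\begin{lem}\label{lem:outlier}
If $T$ is $\sigma$-compact and $(1-\eta)G_j\subset T\subset\Omega_j$, then $\mu(S(X_j)\setminus S(T))\ll\mu(\Omega_j\setminus T)$.
\end{lem}

\begin{proof}
We drop the index $j$ and identify $A$ and $B$ with their images under $\pi_j$, which is injective on $K$. Let $z\in S(X)\setminus S(T)$ with $z\notin B$. Write $z=\sum_l\lambda_l((1-\tau_l)a_l+\tau_lw_l)$ with $a_l\in A$ and $w_l\in\frac12G$, and let $\tau=\max_l\tau_l$. Then $z=(1-\tau)b+\tau w$, where $b=\sum_l\lambda_la_l\in B$ and
$$w=\sum_l\lambda_l\big((1-\tau_l/\tau)a_l+(\tau_l/\tau)w_l\big)\in(1-3c)\rho G.$$
Here $c>0$ is a constant, much larger than $\eta$. Since $z\notin(1-\eta)\rho G$, we have $|w-z|\asymp1$.

Cover $E_j$ by a bounded number of narrow closed cones. It is enough to bound the measure of those $z$ for which $w-z$, and hence $z-b$, lies in a given cone $\cC$. Let $b'$ be the point of $B\cap(z-\cC)$ nearest to $z$. Let $w'$ be the point beyond $z$ on the ray from $b'$ through $z$ with $|w'-z|=|w-z|$. As $\cC$ is narrow, $w'\in(1-2c)\rho G$. Moreover, $z=(1-\tau')b'+\tau'w'$ for some $\tau'\asymp|z-b'|$.

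Take any representation $b'=\sum_l\lambda_la_l'$ with $a_l'\in A$. We can choose random points $w_l'\in(1-c)G$, each with bounded density, such that $\sum_l\lambda_lw_l'=w'$. Since $z\notin S(T)$, one of the points $(1-\tau')a_l'+\tau'w_l'$ must lie in $\Omega\setminus T$. Hence, for some $l$, the set $\Omega\setminus T$ fills a positive proportion of a ball of radius $O(\tau')$ around $a_l'$. Therefore,
$$x=a_l'+\lambda_l^{-1}(z-b')$$
lies in the set $U$ where the maximal function of $1_{\Omega\setminus T}$ exceeds a suitable constant, and $\mu(U)\ll\mu(\Omega\setminus T)$. Furthermore, $a_l'$ is a nearest point of $A\cap(x-\lambda_l^{-1}\cC)$ to $x$, since a nearer one would give a point of $B\cap(z-\cC)$ nearer to $z$ than $b'$.

For $a\in A$, let $\phi(a)$ be the sum over $l$ of the measure of the set of $x\in U$ for which $a$ is a nearest point of $A\cap(x-\lambda_l^{-1}\cC)$. Ties form a null set, so $\sum_a\phi(a)\leq k\mu(U)$. We have shown that the points $z$ with a given $b'$ have measure $O(\max_l\phi(a_l'))$ for \emph{every} representation of $b'$. Taking the best representation and using~\eqref{eq:removal}, the total measure is at most a constant times
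$$\sum_{b'\in B}\min\max_l\phi(a_l')=\int_0^\infty\big|B\setminus S(\{a\in A:\phi(a)\leq u\})\big|\,du\leq H\sum_{a\in A}\phi(a),$$
as required.
\end{proof}

We also need to know that the holes of $B$ are confined to a small region. Write $H_\infty=H_1\cdots H_m$.

\begin{lem}\label{lem:holes}
Let $\cB$ be the union of the cells $V$ of $X^*$ such that $V\times P^*$ meets $Q^*$ and $R^d\mu(V)$ exceeds a sufficiently large constant. Then $\mu(\cB)\ll q+\mu(X^*)-H_\infty\mu(X)$.
\end{lem}

\begin{proof}
Call a cell $U$ of $X$ \emph{bad} if $\#(Q\cap(U\times P))>c_1\mu(U)$, where $c_1$ is a small constant. Remove from $X$ the open concentric dilate of each bad cell by a large constant factor, and call the remainder $X^\circ$. Then $\mu(X\setminus X^\circ)\ll q$.

Let $V\subset\cB$ be a cell with sides $r_j$ and let $z\in Q^*\cap(V\times P^*)$. Put $\tau_j=cr_j$ for a small constant $c$, and let $V'$ be the set of $y\in E$ with $z_j\in(1-\tau_j)y_j+\frac14\tau_j\rho_jG_j$ for all $j$. Then $\mu(V')\gg\mu(V)$, and the sets $V'$ are subsets of $X^*$ with bounded overlap. We claim that $V'$ is disjoint from $S(X^\circ)$. This will suffice, since Lemma~\ref{lem:fibre}(a) then gives
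$$\mu(\cB)\ll\mu(X^*\setminus S(X^\circ))\leq\mu(X^*)-H_\infty\mu(X^\circ).$$

Suppose that $\sum_l\lambda_lx_l\in V'$ with $x_l\in X^\circ$. Then $z=\sum_l\lambda_ly_l$ for some $y_l\in X\times P$ with $\pi_jy_l\in(1-\tau_j)\pi_jx_l+\frac14\tau_jG_j$ for all $j\leq m$. We have $\delta_j(y_l)\gg r_j$ by the definition of $X_j$, and $\delta_j(y_l)\ll r_j$ by~\eqref{eq:depth}. Let $U_l$ be the product of the cubes of side $c'r_j$ centred at $y_l$, for a small constant $c'$, with the coset of $\Gamma$ through $y_l$. It lies over $O(1)$ cells, each with sides $\asymp r_j$ and within $O(r_j)$ of $x_l$ in every block. None of them is bad, so $\#(Q\cap U_l)\ll c_1\mu(V)$.

For $l\geq2$, choose $a_l\in K$ independently and uniformly from a neighbourhood of $y_l$ that is smaller than $U_l$ by a constant factor, so that $a_1=z-\sum_{l\geq2}\lambda_la_l$ always lies in $U_1$. By Lemma~\ref{lem:count}(a), each of $a_1,\dots,a_k$ takes any given value with probability $O(R^{-d}/\mu(V))$. So each lies in $Q$ with probability $O(c_1)$. With positive probability they all lie in $A$, and then $z\in B$, a contradiction.
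\end{proof}

We can now compare $A$ with a continuous set and complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eps>0$ be a small constant, to be chosen last. Implied constants depend on $\eps$ only where indicated. Apply Lemma~\ref{lem:reg} to $(X,P,Q)$ and $(X^*,P^*,Q^*)$, obtaining a level $s$ and functions $p$ and $p^*$. On $(1-\eta)G\times P$, all the boxes involved have volume $\gg_\eps1$, while $q=o(1)$. So $p=o(1)$ there and conclusions (a) and (b) hold automatically, and we do not count these points as exceptional.

For $x\in X\times P$, put
$$f(x)=\min(1,1+\eps-p(x))$$
if $x$ is not exceptional and $p(x)\leq1-3\eps$, and $f(x)=0$ otherwise. After changing $f$ to zero on a null set, the set
$$Y=\{(x,h):f(x)>0,\ 0\leq h\leq f(x)\}\cup(A\times\{0\})$$
is $\sigma$-compact and satisfies the hypotheses of Lemma~\ref{lem:stab}. Put $\Delta=\Delta(Y)$ and $u=\mu(X\times P)-\mu(Y)$. The definition of $f$ and Lemma~\ref{lem:stab} give
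\begin{equation}\label{eq:u}
u\leq(1+O(\eps))q+O_\eps(\omega)\quad\text{and}\quad u\ll\Delta.
\end{equation}
By Lemmas~\ref{lem:stab} and~\ref{lem:outlier}, for each $j\leq m$,
$$\mu(S(X_j))\leq\mu(S(T_j))+O(\Delta)\leq H_j\mu(\Omega_j)+O(\Delta)\leq H_j\mu(X_j)+O(\Delta).$$
Taking the product and applying Lemma~\ref{lem:holes}, we get
\begin{equation}\label{eq:B}
\mu(\cB)\ll q+\Delta.
\end{equation}

For $z\in X^*\times P^*$, let $g(z)$ be the supremum of the heights of the points of $S(Y)$ above $z$, or zero if there are none. Then $\int g=\mu(S(Y))$. We claim that every non-exceptional $z$ satisfies
\begin{equation}\label{eq:transfer}
p^*(z)\leq1-g(z)+3\eps.
\end{equation}
If $g(z)=0$, this follows from Lemma~\ref{lem:reg}(a). Otherwise, consider any representation $z=\sum_l\lambda_lx_l$ in which $f(x_1)>0$ and, for each $l\geq2$, either $f(x_l)>0$ or $x_l\in A$. Put
$$r_j=\begin{cases}2^{-2s}\delta_j^*(z)&\text{if }\delta_j^*(z)\geq2^{3s}\delta_j(x_1),\\ 2^{-5s}\delta_j^*(z)&\text{otherwise.}\end{cases}$$
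Since $\delta_j^*(z)\geq\delta_j(x_1)$ and $X$ is star-shaped, there is a box $V$ at $x_1$ with sides $r_j$, coarse in the first case and fine in the second. It can be chosen within $O(r_j)$ of $x_1$ in each block, with a constant not depending on $C_0$. By Lemma~\ref{lem:reg}, the density of $Q$ in $V[x_1,s]$ is at most $p(x_1)+\eps\leq1-f(x_1)+2\eps$.

For $l\geq2$, there is $a_l\in A$ that is congruent to $x_l$ modulo $\Gamma_{s+1}$ and within $O(2^{-5s}\delta_j(x_l))$ of it in each real block. This is trivial if $x_l\in A$ and follows from Lemma~\ref{lem:reg}(a) if $f(x_l)>0$. By~\eqref{eq:depth}, these distances are $O(r_j)$. So, if $C_0$ is large enough, translation by $\sum_{l\geq2}\lambda_la_l$ takes $V[x_1,s]$ to $V'[z,s]$, where $V'$ is a box at $z$ with all sides fine. This translation preserves $K$ and maps $A$ into $B$. Hence, the density of $Q^*$ in $V'[z,s]$ is at most $1-f(x_1)+2\eps$, and~\eqref{eq:transfer} follows from Lemma~\ref{lem:reg}(a).

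The function $p^*$ is at most $2$ and is supported on $\cB\times P^*$. In particular, $q^*\ll\mu(\cB)+O_\eps(\omega)$. Integrating~\eqref{eq:transfer} over $\cB\times P^*$, allowing for the exceptional set and using~\eqref{eq:B}, we obtain
$$q^*\leq\mu(X^*\times P^*)-\mu(S(Y))+O(\eps)(q+\Delta)+O_\eps(\omega).$$
By Lemma~\ref{lem:count}(c), $\#A=\mu(X\times P)-q+O(\omega)$ and $\#B=\mu(X^*\times P^*)-q^*+O(\omega)$. Therefore,
$$\#B-H\#A\geq\Delta+H(q-u)-O(\eps)(q+\Delta)-O_\eps(\omega).$$
By~\eqref{eq:u}, there is a constant $0<c<H$, independent of $\eps$, with $\Delta/2\geq cu$. So the right-hand side is at least
$$\Delta/2+Hq-(H-c)u-O(\eps)(q+\Delta)-O_\eps(\omega)\geq\Delta/2+cq-O(\eps)(q+\Delta)-O_\eps(\omega).$$
Choosing $\eps$ small enough gives~\eqref{eq:goal}, the desired contradiction.
\end{proof}

\section{The size of the error term}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we take the lattice points in a random translate of an extremal body and count the sums that are missed near the boundary. The calculation is similar to the count of small caps in a ball by B\'ar\'any and Larman~\cite{BL}.

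\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\cE(n)\geq H-1\geq1$, we may assume that $n$ is large. Let $F=\QQ(\lambda_2^N,\dots,\lambda_k^N)$, where $N$ is the number of roots of unity in the normal closure of $K$. Then $[K:F]=t$, and $F\otimes\RR$ is a product of subspaces $F_j\subset E_j$ of dimension $e_j=d_j/t$. The map $\tr=t^{-1}\mathrm{Tr}_{K/F}$ extends to the orthogonal projection of each $E_j$ onto $F_j$.

Each $\gamma$ in the multiplicative group generated by the $\lambda_l$ acts on $E_j$ as a similarity, of ratio $|\gamma|_j$ say. Put
$$G_j=\{x\in E_j:|x|\leq2\text{ and }|\tr(\gamma x)|\leq|\gamma|_j\text{ for all such }\gamma\}.$$
This is a convex body with $\lambda_lG_j=\rho_{lj}G_j$. If $\gamma\notin F$, then each conjugate of $\tr\gamma$ is an average of numbers of equal modulus that are not all equal. As there are finitely many $\gamma$ modulo $F^\times$, it follows that $|\tr(\gamma x)|\leq(1-c)|\gamma|_j|x|$ for all such $\gamma$ and all $x\in F_j$. Hence, $\tr G_j$ is the unit ball of $F_j$, and every fibre of $G_j$ over this ball contains a ball of radius $\gg1$ in the kernel of $\tr$.

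Let $R=cn^{1/d}$, choose $u$ uniformly in $E$ modulo $\fD$, and put $X=R\prod_jG_j+u$ and $A=X\cap\fD$. Then $|A|\leq n$ and $S(A)\subset S(X)\cap\cO$. Each $\lambda_lu$ is uniform modulo $\cO$, and so is $\sum_l\lambda_lu$, by our hypothesis. Thus, $\bE|S(X)\cap\cO|=H\,\bE|A|$ and
$$\cE(n)\geq\bE\,|(S(X)\cap\cO)\setminus S(A)|.$$
The sets $Z_l=\tr(\lambda_lX)$ and their sum $Z=\tr S(X)$ are products of balls of radius $\asymp R$. Let $\Lambda=\tr\cO$, with measure normalised to give it covolume one. Call a point of $Z\cap\Lambda$ \emph{missed} if it is not in $\tr S(A)$. Each missed point lies below $\gg R^{d-d/t}$ points of $(S(X)\cap\cO)\setminus S(A)$.

Fix $0<h_j\leq cR$ and unit vectors $\nu_j\in F_j$. For $\zeta$ in $Z'\in\{Z,Z_1,\dots,Z_k\}$, put
$$s(\zeta)=\sum_jh_j^{-1}\max_{\zeta'\in Z'}\langle\zeta_j'-\zeta_j,\nu_j\rangle,\qquad\phi=(1-s)_+.$$
Then $s(\sum_l\zeta_l)=\sum_ls(\zeta_l)$ for $\zeta_l\in Z_l$. The cap $\cC=\{\zeta\in Z:s(\zeta)<1\}$ has volume comparable to
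$$v=\prod_jh_j(Rh_j)^{(e_j-1)/2}=R^{d/t}\prod_j(h_j/R)^{(e_j+1)/2}.$$

Suppose that $\cC-\cC$ contains no non-zero point of $\Lambda$, so that $\cC$ contains at most one. If it contains a point $\zeta$ that is not missed, then there are $\zeta_l\in Z_l\cap\Lambda$ with $\phi(\zeta_1)+\phi(\zeta_2)\geq1+\phi(\zeta)$. On the other hand, $Z$ contains a translate of $Z_l$ with the same values of $s$, so $\bE\sum_{Z_l\cap\Lambda}\phi\leq\int_\cC\phi$. If $\pi$ is the probability that $\cC$ contains a missed point, we deduce that $2\int_\cC\phi\geq\int_\cC(1+\phi)-2\pi$. That is, $2\pi\geq\int_\cC s\gg v$. The points of $\cC$ within $c'h_j$ of the $j$th bounding sphere for some $j$ have volume $O(c'v)$. So, with probability $\gg v$, the cap contains a missed point whose distance from the $j$th sphere is $\asymp h_j$ for every $j$. Call such a point \emph{of type $(h_j)$}.

Now choose the $\nu_j$ uniformly at random. Any $\xi\in\cC-\cC$ has $|\xi_j|\ll(Rh_j)^{1/2}$ and $|\langle\xi_j,\nu_j\rangle|\leq h_j$. Since non-zero points of $\Lambda$ have field norm $\gg1$, only $O(\prod_jr_j^{e_j})$ of them satisfy $|\xi_j|\leq r_j$ for all $j$. If $|\xi_j|\asymp r_j>h_j$, then the condition on $\nu_j$ holds with probability $O(h_j/r_j)$, and it cannot hold when $e_j=1$. Summing over dyadic $r_j\geq h_j$, the expected number of non-zero points of $\Lambda$ in $\cC-\cC$ is $O(v)$. If $v$ is a small constant, our supposition therefore holds with probability at least $1/2$. A given point of $Z$ lies in $\cC$ with probability $O(\prod_j(h_j/R)^{(e_j-1)/2})$. Hence, the expected number of missed points of type $(h_j)$ is
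$$\gg v\prod_j(R/h_j)^{(e_j-1)/2}=R^{d/t}\prod_j(h_j/R).$$

Take $h_j=cR$ when $d_j<M$, and let the other $h_j$ be powers of $2$ for which $v$ is comparable to a small constant. There are $\gg(\log R)^{J-1}$ such choices, each with $\prod_j(h_j/R)\asymp R^{-2d/(M+t)}$, and a point has only $O(1)$ of these types. Summing and multiplying by $R^{d-d/t}$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent
{\bf Non-real eigenvalues.}
When $t<M$, our bounds leave a gap, and we suspect that $\cE(n)=n^{1-2/(M+t)+o(1)}$. For $A+\lambda\cdot A$ with $\lambda=1+2i$, this would mean that $\cE(n)=n^{1/3+o(1)}$. The following result shows that even this case would have a Diophantine consequence.

\begin{prop}
Let $S(A)=A+\lambda\cdot A$, where $\lambda$ is imaginary quadratic and $\alpha=\arg(\lambda)/2\pi$ is irrational, with irrationality exponent $\kappa$. Then $\cE(n)\geq n^{\kappa/(2\kappa+2)-o(1)}$ for infinitely many $n$.
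\end{prop}

\begin{proof}
By Baker's theory, $\kappa$ is finite. Take reduced fractions $p/q$ for which $\beta=2\pi|\alpha-p/q|$ is $q^{-\kappa+o(1)}$ and $O(q^{-2})$. Put $\ell=c/(\beta\log q)$ for a small constant $c$. For $-q/2<j\leq q/2$, spread mass $\ell$ uniformly over the arc of length $|j|\beta$ centred at the angle $2\pi jp/q$, so that there is an atom at $0$. Add the antipodal copy, obtaining a measure $\nu$ on the circle. Let $X\subset\CC$ be the symmetric convex body with surface area measure $\nu$. It has perimeter $2q\ell$ and two vertical edges of length at least $\ell$.

Let $X'$ and $\nu'$ be the rotations of $X$ and $\nu$ through $2\pi\alpha$. The difference $h$ of the support functions of $X$ and $X'$ satisfies $h''+h=\nu-\nu'$, so the formula for mixed areas gives
$$\mathrm{area}(X+\lambda X)-(1+|\lambda|)^2\,\mathrm{area}(X)=\frac{|\lambda|}2\int(h'^2-h^2)\ll\int U^2,$$
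where $U$ is any primitive of $\nu-\nu'$. The rotation moves the $j$th arc to within $O(\beta)$ of the next one. We may therefore take $U$ to be a sum of functions with boundedly overlapping supports, the $j$th being $O(\ell/(|j|+1))$ on arcs of length $O((|j|+1)\beta)$. Hence, $\int U^2\ll\ell^2\beta\log q=c\ell$.

Take $A=(X+u)\cap\fD$ with $u$ uniform modulo $\fD$. Scale the real part so that it maps $\cO$ onto $\ZZ$. Let $s_1$, $s_2$ and $s$ be the fractional parts of its maxima on $X+u$, $\lambda(X+u)$ and $S(X+u)$. Each is uniform in $[0,1)$, so $s_1+s_2-s\in\{0,1\}$ equals $1$ with probability $1/2$. When it does, $S(A)$ misses the last vertical lattice line through $S(X+u)$, which contains $\gg\ell$ points of $S(X+u)\cap\cO$. For $c$ small, it follows that $\bE(H|A|-|S(A)|)\gg\ell=q^{\kappa+o(1)}$, while $|A|\ll(q\ell)^2$.
\end{proof}

Thus, the exponent $1/3$ forces $\kappa=2$. For $\lambda=1+2i$, the best bound we know of is $\kappa\leq3$, due to Chudnovsky~\cite{C}. It would already be interesting to show that the exponent in Theorem~\ref{thm:upper} can be lowered whenever $t<M$.

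\vspace{2mm}
\noindent
{\bf Non-commuting transformations.}
Our argument needs the description of the extremal sets in Lemma~\ref{lem:equality}, and we have no analogue for three or more matrices that are not pre-commuting. It is natural to ask whether the error term is then controlled by a similar decomposition of $\RR^d$ into blocks.

\end{document}
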